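# Functional Renormalization Group at Large N without Replicas: The Self-Consistent Equation at All Scales and the Universality of the Cusp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an elastic manifold of internal dimension $d$ pinned by an isotropic Gaussian potential in $N$ transverse dimensions. Its renormalized disorder has so far been obtained at large $N$ from replica saddle points. We prove that it becomes a Gaussian field whose covariance obeys a closed self-consistent equation. The proof covers all positive masses, all temperatures including zero, and both short-range and long-range disorder. It is uniform in the system size, so that the thermodynamic limit may be taken before $N\to\infty$, and it gives the joint law at different masses and temperatures. The exact correlator is always a translate of the solution of Le Doussal and Wiese. Combining this with the Parisi formula of Ben Arous and Kivimae, we extend the correspondence between the renormalization flow and the overlap distribution to any pattern of replica symmetry breaking. We also prove that in $d=3$ and $d=4$ the cusp is present at small mass for every admissible disorder, whatever its shape or strength.

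## I. Introduction

Domain walls, vortex lines and directed polymers in a random medium are all described by an elastic manifold in a quenched potential. Beyond the Larkin scale such a manifold has many metastable states, and perturbation theory fails. Mézard and Parisi (MP) treated this regime at $N=\infty$ by replica symmetry breaking (RSB) [1]. The functional renormalization group (FRG) instead follows the disorder correlator, which develops a cusp [2].

Le Doussal and Wiese (LW) connected the two methods [3]. From a replica saddle point they found that the renormalized correlator $\tilde B$ and the bare one $B$ satisfy
$$\tilde B'(z)=B'\big(z+2TI_1+4I_2[\tilde B'(z)-\tilde B'(0)]\big),$$
where $I_1$ and $I_2$ are one-loop integrals. This equation holds for masses above the Larkin mass. LW continued it to smaller masses through the associated flow equation. They showed that the continuation matches the MP solution when the latter has full RSB.

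The correlator was later identified with the covariance of the free energy in a displaced well [4]. Le Doussal, Müller and Wiese computed this covariance with two groups of replicas [5]. They confirmed the LW continuation for continuous RSB, found that RSB enters through a single number, and found no cusp for non-marginal one-step RSB. Also by replicas, Fyodorov, Lacroix-A-Chez-Toine and Le Doussal obtained the variance of the ground-state energy and predicted a central limit theorem [6].

On the rigorous side, Ben Arous and Kivimae determined the mean free energy and the overlap distribution at $T>0$ [7,8], and the wandering exponents of the polymer [9]. They take $N\to\infty$ at fixed size, and state in [9] their belief that the order of limits is immaterial. Bounds on fluctuations at finite $N$ are proved in [10]. To our knowledge there has been no proof of the large-$N$ FRG itself.

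The aim of this paper is to give one. Our formula for $\tilde B$ agrees with [3,5,6] where they apply, and we claim no priority for it there. Besides the proof, the new results are:

- uniformity in the system size;
- the joint Gaussian law at different well positions, masses and temperatures;
- the relation between the flow and the whole support of the overlap distribution, for arbitrary RSB;
- a criterion for the cusp which does not presuppose the form of the RSB solution.

We use the relation between fluctuations and disorder chaos [11], and the passage from chaos to a central limit theorem [12]. For spherical spin glasses, chaos has been proved through RSB bounds on coupled systems [13]. Here it follows from the statistical tilt symmetry [14] and an analytic continuation. This argument is local in space, which is why it survives the thermodynamic limit.

Section II defines the model and states the results. Section III shows that the squared displacement does not fluctuate. The self-consistent equation is derived in Section IV and the flow equation in Section V. Section VI makes the comparison with RSB and establishes the cusp, and Section VII concludes. An inequality needed in Section III is proved in the Appendix.

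## II. Model and program

### A. Model and large-$N$ limit

The sites $x$ form a periodic cubic lattice of side $L\ge3$ and volume $\Omega=L^d$. The manifold lies in a well centered at $\sqrt N w_x$, and $u_x=\sqrt N v_x\in\mathbb R^N$ is its displacement from that center. The energy is
$$H=\frac N2\sum_{xy}A_{xy}\,v_x\cdot v_y+\sum_xV_x(v_x+w_x),\qquad A=\mu-\Delta, \tag{1}$$
where $\mu=m^2>0$ and $\Delta$ is the lattice Laplacian. The potential is a centered Gaussian field with
$$\mathbb E\,V_x(v)V_y(v')=N\delta_{xy}B(|v-v'|^2),\qquad -B'(z)=\int e^{-\lambda z}\,\nu(d\lambda). \tag{2}$$
Here $\nu$ is a non-zero finite positive measure on $(0,\infty)$ with finite moments of all orders. We call such a $B$ admissible. This is Schoenberg's form for smooth isotropic disorder defined at every $N$ [15]. It includes both models of [3], namely $B=ge^{-z}$ and $-B'=g(z_0+z)^{-\gamma}$ with any $\gamma>0$.

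If $B$ is bounded we take $B(\infty)=0$. If it is unbounded, (2) prescribes only the covariances of increments. We then set $V_x(0)=0$, and all statements about fluctuations refer to differences of free energies.

The renormalized disorder is the free energy as a function of $w$,
$$F=-T\ln\int\prod_x\frac{d^Nu_x}{(2\pi T)^{N/2}}\,e^{-H/T}, \tag{3}$$
with $F=\min H$ at $T=0$. Thermal averages are written $\langle\cdot\rangle$, and
$$G=A^{-1},\qquad I_p(\mu)=\Omega^{-1}\operatorname{tr}G^p .$$

At fixed $N$ and $L$, the potential and each of its derivatives are bounded by $(1+|v|)^{3/2}$ times a random constant with finite moments. This justifies the integrations by parts below. It also shows that $F$ is continuous in mean square as $T\to0$.

Throughout, $C$ denotes a constant independent of $N$ and $L$. The symbol $o(1)$ denotes a quantity which vanishes as $N\to\infty$ **uniformly in $L$**, in the sites involved, and in well positions with $|w_x|\le C$.

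### B. Program

We shall prove three statements.

**Result 1 (renormalized disorder).** For every $\mu>0$ and $T\ge0$ there are numbers $q=q_L(\mu,T)$, converging as $L\to\infty$, such that
$$\mathbb E\langle|v_x^2-q|\rangle=o(1). \tag{4}$$
At $T=0$ the thermal average in (4) is taken along any sequence $T_N\downarrow0$.

Consider finitely many systems $(\mu_j,T_j,w^j)$ in the same potential. For a pair $j,k$ put $K_{xy}=G^j_{xy}G^k_{xy}$ and $a_x=q^j+q^k+|w^j_x-w^k_x|^2$. The equation
$$\chi_x=a_x+4\sum_yK_{xy}B'(\chi_y) \tag{5}$$
has a largest non-negative solution, and with this solution
$$\frac{\operatorname{Cov}(F_j,F_k)}{N\Omega}=\frac1\Omega\sum_xB(\chi_x)-\frac2\Omega\sum_{xy}B'(\chi_x)K_{xy}B'(\chi_y)+o(1). \tag{6}$$
The joint characteristic function of the variables $(F_j-\mathbb EF_j)/\sqrt{N\Omega}$ differs by $o(1)$ from the Gaussian one with this covariance.

For equal $\mu$ and $T$, and uniform wells with $|w^j-w^k|^2=z$, the leading term of (6) defines $\tilde B(z)$. It obeys
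$$\boxed{\;\tilde B'(z)=B'\big(z+2q+4I_2\tilde B'(z)\big).\;} \tag{7}$$

To compare with [3], introduce the strictly convex function
$$X(\chi)=\chi-4I_2B'(\chi),$$
and let $\chi_*(\mu)$ be its minimizer on $[0,\infty)$. Thus $4I_2B''(\chi_*)=1$ if $4I_2B''(0)\ge1$, and $\chi_*=0$ otherwise. The analytic and the cusped solutions of LW, denoted together by $\tilde B_{\rm LW}$, correspond to replacing $q$ by
$$q_{\rm LW}=\tfrac12X\big(\max\{2TI_1,\chi_*\}\big).$$

**Result 2 (relation to the LW and MP solutions).** For all parameters,
$$q\ge q_{\rm LW},\qquad \tilde B(z)=\tilde B_{\rm LW}(z+2q-2q_{\rm LW}). \tag{8}$$
Under the hypotheses of [8], recalled in Section VI, the smallest point in the support of the overlap distribution is $-2I_2\tilde B'(0)$, whatever the pattern of RSB. Every other point of the support is given by the FRG at a larger mass, through Eq. (32).

**Result 3 (cusp).** Let $L=\infty$ and $T\ge0$. Assume one of the following:

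- $d=3$ or $d=4$, and $B$ is any admissible correlator;
- $d\le2$, $-B'(z)\sim gz^{-\gamma}$ at large $z$ with $\gamma>0$, and $\theta:=d-2+\frac{4-d}{1+\gamma}>0$.

Then for all sufficiently small $m$ one has $q=q_{\rm LW}$ and
$$\tilde B'(z)-\tilde B'(0)\sim B''(\chi_*)\sqrt{\frac{z}{2I_2|B'''(\chi_*)|}}\qquad(z\downarrow0). \tag{9}$$

Result 1 and Eq. (8) use no input from the theory of RSB. The remaining statements use the theorem of [8].

## III. Concentration of the squared displacement

The law of $v$ under $\mathbb E\langle\cdot\rangle$ does not depend on $w$, so in this section $w=0$. We also need matrices $A$ obtained from (1) by deleting bonds and changing diagonal entries by at most $\mu/2$. For all of them $G_{xy}\ge0$ and $\sum_yG_{xy}\le2/\mu$.

### A. Exact identities

Let $T>0$. For a second thermal sample $\tilde v$ in the same potential, write $\delta\Phi=\Phi(v)-\Phi(\tilde v)$ and
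$$[\Phi,\Psi]=\frac1{2T}\,\mathbb E\langle\delta\Phi\cdot\delta\Psi\rangle,\qquad\|\Phi\|^2=[\Phi,\Phi].$$
This is the mean thermal covariance divided by $T$. It satisfies the Cauchy–Schwarz inequality.

Translating the argument of $V_y$ leaves the law of its increments unchanged. Undoing the translation by a change of variables in the thermal average, and differentiating, gives the tilt identity
$$[(Av)_y,\Psi]=\frac1N\,\mathbb E\langle\operatorname{div}_y\Psi\rangle . \tag{10}$$
Here $\Psi$ takes values in $\mathbb R^N$ and the divergence is with respect to $v_y$. In particular $[v_x,v_y]=G_{xy}$, so that $\|v_x\|\le C$ and $\|(Av)_x\|\le C$ at every temperature.

Next, integrate by parts in $v_y$ and then in the Gaussian disorder. Symmetrizing in $v$ and $\tilde v$, one obtains
$$\mathbb E\langle(Av)_y\cdot\Phi\rangle=\frac TN\,\mathbb E\langle\operatorname{div}_y\Phi\rangle-\frac1T\,\mathbb E\big\langle B'(|\delta v_y|^2)\,\delta v_y\cdot\delta\Phi\big\rangle . \tag{11}$$
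The last term is bounded by $2|B'(0)|\,\|v_y\|\,\|\Phi\|$. Taking $\Phi=v_x$, multiplying by $G_{xy}$ and summing over $y$ gives
$$\mathbb E\langle v_x^2\rangle\le TG_{xx}+2|B'(0)|\sum_yG_{xy}\sqrt{G_{xx}G_{yy}}\le C. \tag{12}$$

Finally, let $\mathcal V_0$ and $\mathcal V_1$ be independent Gaussian potentials on configuration space, with increment variances $\Gamma_0$ and $\Gamma_1$. For the potential $\sqrt\tau\,\mathcal V_1+\sqrt{1-\tau}\,\mathcal V_0$, Gaussian integration by parts gives
$$\frac{d}{d\tau}\mathbb EF=-\frac1{4T}\,\mathbb E\big\langle\Gamma_1(u,\tilde u)-\Gamma_0(u,\tilde u)\big\rangle. \tag{13}$$

### B. The free energy of a finite block

Fix a set of $n$ sites and let $f_N(A)=\mathbb EF/N$. This function is concave, and $\partial f_N/\partial A_{xx}=\frac12\mathbb E\langle v_x^2\rangle$. For two correlators $B$ and $\hat B$, Eqs. (13) and (10) give
$$|f_N^{B}-f_N^{\hat B}|\le\sup|B'-\hat B'|\;\operatorname{tr}G . \tag{14}$$
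The choice $\hat B=0$ shows that $f_N$ is bounded in $N$.

Following Guerra and Toninelli [16], split the components into groups of $N_1$ and $N_2$. Since $B$ is convex, the increment variance of the $(N_1+N_2)$-component potential is at least that of the sum of two independent potentials, one for each group. By (13), $Nf_N$ is subadditive. Hence $f_N\to f=\inf_Nf_N$.

Concavity bounds the second differences of $f$ from one side. In the Appendix we use rotation invariance to bound them from the other: for any diagonal matrix $S$ with entries $\pm1$, and $0<\varepsilon\le\mu/2$,
$$2f(A)-f(A+\varepsilon S)-f(A-\varepsilon S)\le C\varepsilon^2n . \tag{15}$$
Here $A\ge\mu$, and $C$ does not depend on $n$.

All constants remain bounded as $T\to0$. Taking this limit at fixed $N$ extends subadditivity, (14) and (15) to $T=0$.

Moreover, $f_N$ tends to the zero-temperature function $f$ when $N\to\infty$ and $T\to0$ in any manner. For the upper bound, use subadditivity with groups of a fixed size and then let that size grow. For the lower bound, use
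$$F_T(A)\ge F_{T=0}\big((1-\varepsilon)A\big)+\tfrac12NT\ln\det(\varepsilon A)$$
and then let $\varepsilon\to0$.

We may therefore treat $T=0$ as an arbitrary sequence $T_N\downarrow0$. The statements about ground-state energies follow by choosing $T_N$, along any sequence of sizes and wells, so small that $F$ differs from $\min H$ by at most $1$ in mean square.

### C. Uniformity in the system size

Cut the lattice into boxes $\Lambda$ with sides at most $\ell\le L$, of which $\lfloor L/\ell\rfloor^d$ are full cubes. Deleting the $O(\Omega/\ell)$ bonds between boxes leaves matrices $A_\Lambda$ and lowers the energy of every configuration. In the opposite direction, concavity and (12) give
$$f_N(A)\le\sum_\Lambda f_N(A_\Lambda)+C\Omega/\ell . \tag{16}$$

Let $(q_x/2)_{x\in\Lambda}$ be a supergradient of $f$ at $A_\Lambda$ with respect to the diagonal entries. We make the same choice for boxes of the same shape.

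Apply Jensen's inequality $\langle Y\rangle\le T\ln\langle e^{Y/T}\rangle$ to $Y=\frac12N\varepsilon\sum_x|v_x^2-q_x|$, and bound the exponential by the sum over all choices of signs. Deleting the bonds between boxes then gives
$$\frac\varepsilon2\sum_x\langle|v_x^2-q_x|\rangle\le\frac{T\Omega\ln2+F(A)}N+\sum_\Lambda\max_S\Big\{\frac\varepsilon2\sum_{x\in\Lambda}S_{xx}q_x-\frac{F(A_\Lambda+\varepsilon S)}N\Big\}. \tag{17}$$

At fixed $\ell$ there are finitely many shapes and sign patterns. For each of them $\operatorname{Var}F=O(N)$, by the Gaussian Poincaré inequality and (12). In the average of (17) we may thus replace $F(A_\Lambda+\varepsilon S)/N$ by $f(A_\Lambda+\varepsilon S)$, with an error $o(1)$ per box. By the definition of a supergradient,
$$\frac\varepsilon2\sum_{x\in\Lambda}S_{xx}q_x\le f(A_\Lambda)-f(A_\Lambda-\varepsilon S).$$
Using (15) and (16), we obtain at fixed $\varepsilon$ and $\ell$
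$$\frac1\Omega\sum_x\mathbb E\langle|v_x^2-q_x|\rangle\le C\Big(\varepsilon+\frac1{\varepsilon\ell}\Big)+o(1). \tag{18}$$

For fixed $L$, take the whole periodic lattice as a single box. The term $1/(\varepsilon\ell)$ is then absent, and $\varepsilon$ is arbitrary. Since the law of $v_x^2$ does not depend on $x$, it concentrates at a single value $q_L$. The supergradient is therefore unique, and
$$q_L=\frac2\Omega\,\partial_\mu f . \tag{19}$$

For general $L\ge\ell$, take $\varepsilon=\ell^{-1/2}$ and let $\bar q_\ell$ be the mean of $q_x$ over a full cube. The full cubes cover at least a fraction $2^{-d}$ of the lattice. Translation invariance and (18) then give
$$\mathbb E\langle|v_x^2-\bar q_\ell|\rangle\le C\ell^{-1/2}+o(1).$$
In particular $|q_L-\bar q_\ell|\le C\ell^{-1/2}$ for all $L\ge\ell$, so $q_L$ converges. The finitely many sizes $L<\ell$ have already been treated, and letting $\ell\to\infty$ proves (4).

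We record two consequences of (19). By (15) with $S=1$, $q$ is locally Lipschitz in $\mu$, uniformly in $L$. Also, pointwise convergence of concave functions implies convergence of their derivatives where the limit is differentiable. Hence $q_L$ is continuous as $T\to0$ and, by (14), under uniform convergence of $B'$.

## IV. Self-consistent equation for the renormalized disorder

### A. Two copies in correlated potentials

Take two of the systems in Result 1 and mark the second by primes. Place the first in the potential $V$ and the second in
$$V^t=tV+\sqrt{1-t^2}\,\hat V,\qquad0\le t<1,$$
where $\hat V$ is an independent copy of $V$. The decorrelation plays the part of the explicit symmetry breaking in [3]. The parameter $t$ is held fixed in the error terms below.

Now $\langle\cdot\rangle$ is the product of the two thermal averages. The form $[\cdot,\cdot]$ resamples $v$ at fixed $v'$. The form $[\cdot,\cdot]'$ resamples $v'$ at fixed $v$ and carries the factor $1/(2T')$. Define
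$$s_y=v_y+w_y-v'_y-w'_y,\qquad D_y=|s_y|^2,\qquad b_y=B'(D_y).$$

We first show that $D_y$ has no thermal fluctuations, even after division by $T$. The idea of bounding a thermal variance by Gaussian integration by parts in the field coupled to it is used in [17].

Condition on $V^t$ and $v'$. Then $V=tV^t+\sqrt{1-t^2}\,W$ with $W$ independent of both. Let $\xi$ be the Laplacian of $W_y$ at the point $v'_y+w'_y$, divided by its standard deviation $2N\sqrt{(N+2)B''(0)}$. Gaussian regression gives $W_y=\xi\psi+W^\perp$, with $W^\perp$ independent of $\xi$. Up to an additive constant,
$$\psi(v_y+w_y)=\frac{NB'(D_y)+2D_yB''(D_y)}{\sqrt{(N+2)B''(0)}} .$$

We have $\partial_\xi F=\sqrt{1-t^2}\,\langle\psi\rangle$, while $-\partial_\xi^2F$ is $(1-t^2)/T$ times the thermal variance of $\psi$. The identity $\mathbb E\,\partial_\xi^2F=\mathbb E\,\xi\,\partial_\xi F$ therefore yields
$$\|\psi\|^2\le\frac{\sup|\psi|}{\sqrt{1-t^2}}.$$
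By (2), $D_yB''(D_y)$ is a bounded Lipschitz function of $s_y$, so its seminorm is at most $C$. The argument applies to either copy, and we conclude that
$$\|b_y\|^2+\|b_y\|'^{\,2}\le\frac{C}{\sqrt{N(1-t^2)}} . \tag{20}$$

More generally, let $k\in C^1[0,\infty)$ with $\sqrt z\,k'(z)\to0$ at infinity. For any $\varepsilon>0$ one has $|k'(z)|\le C_\varepsilon B''(z)+\varepsilon/\sqrt z$. Hence $|\delta k(D_y)|\le C_\varepsilon|\delta b_y|+2\varepsilon|\delta s_y|$, and
$$\|k(D_y)\|+\|k(D_y)\|'=o(1). \tag{21}$$

### B. Closing the equation of motion

Let $\eta$ be a smooth compactly supported function, equal to $1$ on $[0,1+\sup_L(q+q')]$, and put $p(v)=v\,\eta(v^2)$. Let $h$ be smooth, with $|h|\le1$ and $h'$ of compact support. The estimates below are uniform over bounded translates of $h$. We use the test function
$$\Phi=h(D_x)\,p(v'_x).$$
It is bounded and Lipschitz, so $\|\Phi\|'\le C$. By (21), $\|\Phi\|=o(1)$.

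Equation (11) acquires one more term, because the Gaussian integration by parts also acts on the second copy. This term is $2t\,[s_yb_y,\Phi]'$. The two original terms are $o(1)$. Therefore
$$\mathbb E\langle v_x\cdot\Phi\rangle=2t\sum_yG_{xy}\,[s_yb_y,\Phi]'+o(1). \tag{22}$$

We move $b_y$ to the other side of the bracket. Dropping the index $y$ and marking resampled quantities by a tilde, one has the algebraic identity
$$\delta(sb)\cdot\delta\Phi-\delta s\cdot\delta(b\Phi)=\delta b\,\big(\tilde s\cdot\Phi-s\cdot\tilde\Phi\big).$$
The last factor is at most $\sup|\Phi|\,|\delta s|+\min(|s|,|\tilde s|)\,|\delta\Phi|$ in absolute value. Furthermore
$$\min(|s|,|\tilde s|)\,|\delta b|\le|\delta k(D)|,\qquad k(z)=\int_0^z\sqrt{z'}\,B''(z')\,dz' .$$
Since $zB''(z)\to0$, this $k$ satisfies (21). Cauchy–Schwarz and $\delta s_y=-\delta v'_y$ now give
$$[s_yb_y,\Phi]'=-[v'_y,b_y\Phi]'+o(1). \tag{23}$$

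The right-hand side is fixed by the tilt symmetry. Translating both potentials at a site $y'$ by the same vector gives
$$[(Av)_{y'},\Psi]+[(A'v')_{y'},\Psi]'=\frac1N\,\mathbb E\big\langle(\operatorname{div}_{y'}+\operatorname{div}'_{y'})\Psi\big\rangle .$$
Take $\Psi=b_y\Phi$. The first bracket is $o(1)$, because $\|\Psi\|=o(1)$ by (20) and (21). The distances $D$ are invariant under a joint translation, so the divergence acts only on $p(v'_x)$, and $N^{-1}\operatorname{div}p=\eta+O(1/N)$. Multiplying by $G'_{yy'}$ and summing over $y'$, we find
$$[v'_y,b_y\Phi]'=G'_{xy}\,\mathbb E\big\langle b_y\,h(D_x)\,\eta(v_x'^2)\big\rangle+o(1). \tag{24}$$

It remains to remove the cutoff. By (4), $\eta=1$ with probability $1-o(1)$, and $v_x\cdot v'_x$ contributes $o(1)$ on the complementary event. By isotropy, $\mathbb E\langle(e\cdot v_x)^2\rangle\le C|e|^2/N$ for any fixed vector $e$, and likewise for $v'_x$. Thus
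$$\mathbb E\langle|D_x-a_x+2v_x\cdot v'_x|\rangle=o(1). \tag{25}$$
Combining (22)–(25), we obtain
$$\mathbb E\Big\langle h(D_x)\Big(D_x-a_x-4t\sum_yK_{xy}B'(D_y)\Big)\Big\rangle=o(1). \tag{26}$$
Every sum over sites above has non-negative weights of bounded total mass. This is why the error is uniform in $L$.

### C. Selection of the branch

The equation suggested by (26),
$$\chi_x(t)=a_x+4t\sum_yK_{xy}B'(\chi_y(t)), \tag{27}$$
may have several solutions. We first construct the largest one. Put $I=\sum_yK_{xy}\le1/(\mu\mu')$.

Apply (26) at fixed $L$ with $h=1$ and $w=w'$. Since $B'$ is concave, any limit point $\underline\chi\ge0$ of $\mathbb E\langle D_x\rangle$ satisfies
$$\underline\chi\le q+q'+4tI\,B'(\underline\chi).$$
Now iterate (27) for general wells, starting from $\chi_x=a_x$. Since $B'$ is negative and increasing, the iterates decrease. They stay above $\underline\chi$ and above every non-negative solution. They therefore converge to the largest solution, which we call $\chi_x(t)$. The same comparison shows that, as $t\uparrow1$, $\chi_x(t)$ decreases to the largest solution of (5).

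If the two systems have the same $\mu$ and $T$, then for $w=w'$
$$\mathbb E\langle D_x\rangle=2TI_1+\mathbb E|\langle v_x\rangle-\langle v'_x\rangle|^2 .$$
Thus $\underline\chi\ge2TI_1$, and in that case
$$\chi_x(t)\ge2TI_1. \tag{28}$$

In terms of $\rho_x=(a_x-\chi_x)/2$ the iteration starts from zero and reads
$$\rho_x\mapsto2t\sum_yK_{xy}\int e^{-\lambda a_y}e^{2\lambda\rho_y}\,\nu(d\lambda).$$
It produces power series in $t$ with non-negative coefficients, and no coefficient decreases from one step to the next. Hence $\rho_x(t)$ is such a series, and its coefficients sum to at most $a_x/2$. It is thus analytic and bounded in the unit disc.

We now show that $D_x$ concentrates at $\chi_x(t)$. Let
$$\mathcal E=\max_x\mathbb E\langle|D_x-\chi_x(t)|\rangle,$$
which is bounded by (12). In (26) choose for $h$ a smoothed sign function, such that $(z-\chi_x)h(z)\ge|z-\chi_x|-\varepsilon$. Subtracting (27) gives
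$$\mathcal E\le\varepsilon+4tIB''(0)\,\mathcal E+o(1).$$
Since $\varepsilon$ is arbitrary, $\mathcal E=o(1)$ whenever $t<\mu\mu'/(4B''(0))$.

To reach all $t<1$, consider
$$\phi_N(t)=\mathbb E\big\langle\big(p(v_x)\cdot p(v'_x)-\rho_x(t)\big)^2\big\rangle .$$
By (4) and (25), $\phi_N(t)\to0$ is equivalent to $\mathbb E\langle|D_x-\chi_x(t)|\rangle\to0$. For $l=1,2$ one has
$$\mathbb E\big\langle(p(v_x)\cdot p(v'_x))^l\big\rangle=\mathbb E\big[\langle p(v_x)^{\otimes l}\rangle\cdot\langle p(v'_x)^{\otimes l}\rangle\big].$$
This is the correlation between a bounded function of $V$ and a bounded function of $V^t$. Expanding both in Hermite polynomials of the disorder writes it as $\sum_jc_jt^j$, with $\sum_j|c_j|\le\sup|p|^{2l}$ by Cauchy–Schwarz.

Along any sequence of sizes, sites and wells, the functions $\phi_N$ are therefore analytic and uniformly bounded in $|t|<1$. They tend to zero on an interval. By Vitali's theorem they tend to zero in the whole disc. We have proved
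$$\mathbb E\langle|D_x-\chi_x(t)|\rangle=o(1)\qquad\text{for every }0\le t<1. \tag{29}$$

### D. Covariance and Gaussian law

For functionals $Y$ and $Z$ of a Gaussian field, the standard covariance formula [11,12] is
$$\operatorname{Cov}(Y,Z)=\int_0^1dt\;\mathbb E\big(\mathcal DY(V),\mathcal DZ(V^t)\big).$$
Here the two functional derivatives are contracted with the covariance (2). For $F_j$ and $F_k$ the contraction is $N\sum_x\langle B(D_x)\rangle$. Since $B$ is Lipschitz, (29) and dominated convergence give
$$\frac{\operatorname{Cov}(F_j,F_k)}{N\Omega}=\frac1\Omega\sum_x\int_0^1dt\,B(\chi_x(t))+o(1).$$
By (27), $\sum_xB(\chi_x(t))$ is the derivative with respect to $t$ of
$$t\sum_xB(\chi_x(t))-2t^2\sum_{xy}B'(\chi_x(t))K_{xy}B'(\chi_y(t)).$$
This proves (6).

For the Gaussian law we argue as in [12]. Let $Y=\sum_jc_j(F_j-\mathbb EF_j)/\sqrt{N\Omega}$, with $\sum_jc_j=0$ if $B$ is unbounded. Let $\Sigma$ be the variance of $Y$ according to the leading term of (6). By (29), the integrated contraction of $Y$ with itself differs from the constant $\Sigma$ by $o(1)$ in mean absolute value. The covariance formula applied to $e^{i\alpha Y}$ and $Y$ then gives
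$$\frac d{d\alpha}\mathbb Ee^{i\alpha Y}=-\alpha\Sigma\;\mathbb Ee^{i\alpha Y}+o(1),$$
locally uniformly in $\alpha$. Integrating yields $\mathbb Ee^{i\alpha Y}=e^{-\Sigma\alpha^2/2}+o(1)$. This completes the proof of Result 1.

## V. Functional renormalization group equation

For equal parameters and uniform wells, $\chi_x$ does not depend on $x$, and $\sum_yK_{xy}=I_2$. Equations (5) and (6) become
$$X(\chi)=z+2q,\qquad\chi\ge\chi_*,\qquad\tilde B(z)=B(\chi)-2I_2B'(\chi)^2. \tag{30}$$
These formulae are continuous in $q$ and $I_2$, so they also hold at $L=\infty$. Differentiation gives
$$\tilde B'(z)=B'(\chi),\qquad\tilde B''(z)=\frac{B''(\chi)}{1-4I_2B''(\chi)},$$
and the first of these relations is (7).

Let $\chi_0(\mu)$ be the value of $\chi$ at $z=0$. By (28) and (30), $\chi_0\ge\max\{2TI_1,\chi_*\}$. Since $X$ increases beyond $\chi_*$, it follows that $q=\frac12X(\chi_0)\ge q_{\rm LW}$. Moreover $q$ enters (30) only through $z+2q$. This proves (8).

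The second derivative diverges at $z=0$ exactly when $4I_2B''(\chi_0)=1$. A cusp therefore requires $q=q_{\rm LW}$, that is, the smallest displacement allowed by (8). When it occurs, expanding $X$ about its minimum with $X''=4I_2|B'''|>0$ gives (9).

Differentiating (30) at fixed $z>0$ gives the flow equation
$$m\partial_m\tilde B=2(m\partial_mq)\,\tilde B'+2(m\partial_mI_2)\,\tilde B'^{\,2}. \tag{31}$$
Since $q$ is locally Lipschitz, (31) holds for almost every $m$, and in integrated form across all transitions.

On the two branches of $q_{\rm LW}$ one has
$$m\partial_mq=-2(m\partial_mI_2)\tilde B'(0)+\begin{cases}\dfrac{T\,m\partial_mI_1}{1+4I_2\tilde B''(0)},&\text{analytic branch},\\[2mm]0,&\text{cusped branch}.\end{cases}$$
Substitution in (31) gives the $\beta$-function of [3].

## VI. Comparison with replica symmetry breaking

### A. The overlap distribution

We use Theorems 1.4 and 1.6 of [8], which in our notation read as follows.

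Let $T>0$ and $L<\infty$. Let $B$ be bounded, with $\int e^{c\lambda}\nu(d\lambda)<\infty$ for some $c>0$. As $N\to\infty$, $v_x^2$ concentrates at a value $q$. The law of $v_x\cdot\tilde v_x$ under $\mathbb E\langle\cdot\rangle$ converges to a probability measure $P$ with support in $[0,q)$. Define $M(r)$ and $\varphi(r)$ for $0\le r<q$ by
$$I_1(M(r))=\frac1T\int_r^qP([0,r'])\,dr',\qquad\varphi(r)=-2B'(2q-2r)-\int_0^r\frac{dr'}{I_2(M(r'))}.$$
Then $(q,P)$ is the unique pair such that $M(0)=\mu$ and $P$ is carried by the maximizers of $\int_0^r\varphi$.

In the notation of MP,
$$\mathsf u=P([0,r]),\qquad\sigma=-\frac2TB'(2q-2r),\qquad M=m^2+[\sigma].$$

### B. All overlaps from the FRG

Since $\varphi(0)>0$, every point of the support of $P$ is an interior maximizer. At such a point $\varphi=0$ and $\varphi'\le0$, where
$$\varphi'(r)=4B''(2q-2r)-\frac1{I_2(M(r))}.$$

Let $r_0$ be the smallest point of the support. On $[0,r_0]$ one has $M=\mu$. The two conditions at $r_0$ therefore read $X(2q-2r_0)=2q$ and $X'(2q-2r_0)\ge0$. Comparison with (30) gives
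$$2q-2r_0=\chi_0(\mu),\qquad r_0=-2I_2\tilde B'(0).$$

Now take any $r$ in the support. Put $\hat\mu=M(r)$ and $\hat r=-2I_2(\hat\mu)B'(2q-2r)$. Move all the weight that $P$ gives to $[0,r]$ to the point $r$, and then translate both $P$ and $q$ by $\hat r-r$.

The new pair has $\hat M(0)=\hat\mu$ and $\hat\varphi(\hat r)=0$. Above $\hat r$, the function $\hat\varphi$ is the translate of $\varphi$. On $[0,\hat r]$ it is convex with $\hat\varphi'(\hat r)\le0$, hence non-negative. The new pair thus satisfies the conditions of Section VI A at $\hat\mu$. By uniqueness it is the pair of the model at $\hat\mu$, and its smallest overlap is $\hat r$. Therefore
$$2q-2r=\chi_0(M(r)),\qquad\sigma=-\frac2T\,\tilde B'(0)\Big|_{m^2\to M(r)} . \tag{32}$$
This completes the proof of Result 2.

The definition of $M$ gives $dr/I_2=T\,dM/\mathsf u$. Since $\varphi$ vanishes at both ends of a gap $(r_1,r_2)$ in the support, on such a gap
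$$\mathsf u=\frac{M(r_2)-M(r_1)}{\sigma(r_2)-\sigma(r_1)} . \tag{33}$$
The formula $\mathsf u=1/\partial_{m^2}\sigma_m(0)$, found in [3] for full RSB, thus extends to any RSB. Across each gap, the tangent to the FRG trajectory is replaced by a chord.

### C. A criterion for the cusp

Where $4I_2B''(0)\ge1$, define
$$\kappa=\frac{3I_2I_4}{2I_3^2}+\frac{B''B''''}{(B''')^2}(\chi_*)-3 .$$
We claim that $q=q_{\rm LW}$ at the squared mass $\mu$, for every $T\ge0$, if there is $\mu_1\in(\mu,\infty]$ such that:

(a) $\kappa>0$ at every point of $[\mu,\mu_1]$ where it is defined;

(b) either $\mu_1=\infty$, or $(\mu_1-\mu)\,\chi_*(\mu)>4|B'(0)|\,I_1(\mu)$.

To interpret (a), differentiate $4I_2B''(\chi_*)=1$ using $\partial_\mu I_p=-pI_{p+1}$:
$$\frac{d\chi_*}{dI_1}=\frac{2I_3}{I_2^2}\,\frac{B''}{|B'''|},\qquad\frac{d}{d\ln I_2}\ln\frac{d\chi_*}{dI_1}=\kappa .$$
Thus (a) makes $\chi_*$ a convex function of $I_1$ over this range of masses. This includes any part of the range where $\chi_*=0$, since the slope jumps upward at its end.

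Assume first the hypotheses of Section VI A. Since $\chi_0\ge\max\{2TI_1,\chi_*\}$, it suffices to show that $\chi_0$ equals one of these two numbers.

If $P$ is a single atom, the condition $M(0)=\mu$ gives $\chi_0=2TI_1$. If $\varphi'(r_0)=0$, then $\chi_0=\chi_*$. The latter case includes the one where $r_0$ is an accumulation point of the support.

There remains the case where $\varphi'(r_0)<0$ and $r_0$ is followed by a gap $(r_0,r_1)$. The function $\varphi$ vanishes at both ends of the gap, is negative just after $r_0$, and has zero integral over the gap. Its derivative therefore takes the signs $-,+,-$ in this order.

On the other hand, $\varphi'(r)$ has the sign of $\chi_*(M(r))-(2q-2r)$, and $I_1(M(r))$ is affine on the gap. If $M(r_1)\le\mu_1$, this expression is convex in $r$ by (a), and a convex function cannot have these signs. Hence $M(r_1)>\mu_1$.

With $\mathsf u=P(\{r_0\})$, Eq. (33) and the definition of $M$ now give
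$$\mu_1-\mu<\frac{2|B'(0)|\,\mathsf u}T,\qquad I_1(\mu)\ge\frac{\mathsf u\,(q-r_0)}T\ge\frac{\mathsf u\,\chi_*(\mu)}{2T}.$$
Together these contradict (b), so this case does not occur.

Conditions (a) and (b) do not involve $T$. They are strict inequalities on a compact set of masses. They therefore persist when $L=\infty$ is replaced by a large finite $L$, and when $\nu$ is restricted to a large compact subinterval of $(0,\infty)$. By the continuity properties of $q$ found in Section III C, the claim extends to all admissible $B$, to $T=0$ and to $L=\infty$.

### D. Small mass and fixed points

Let $L=\infty$ and $\epsilon=4-d$. For $p>d/2$ and $\mu\to0$,
$$I_p\sim\frac{\Gamma(p-d/2)}{(4\pi)^{d/2}\,\Gamma(p)}\,\mu^{d/2-p}.$$
For $d<4$ the first term of $\kappa$ therefore tends to $1+2/\epsilon$. For $d=4$ it diverges, since $I_2$ grows logarithmically. The second term of $\kappa$ is at least $1$ for every admissible $B$, by Cauchy–Schwarz applied to (2).

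In $d=3$ and $d=4$, condition (a) thus holds for some $\mu_1>0$ which does not depend on $B$. As $\mu\to0$, $I_1$ stays bounded and $\chi_*\to\infty$. Hence (b) holds and $\chi_*>2TI_1$ for all small $\mu$.

In $d\le2$, the asymptotic form $-B'\sim gz^{-\gamma}$ may be differentiated, because all derivatives of $B$ are monotone. This gives
$$\kappa\to\frac2\epsilon+\frac{\gamma+2}{\gamma+1}-2=\frac\theta\epsilon,\qquad\chi_*\sim(4g\gamma I_2)^{1/(1+\gamma)} .$$
If $\theta>0$, then (a) holds for small $\mu_1$, and $\chi_*/I_1\to\infty$. Again (b) holds and $\chi_*>2TI_1$ for all small $\mu$.

In both cases $\chi_0=\chi_*>0$, and (9) follows from Section V. This proves Result 3.

In this regime, (30) can be written in terms of $y=\tilde B'(z)/\tilde B'(0)$ as
$$z=\chi-\chi_*+(y-1)\frac{|B'(\chi_*)|}{B''(\chi_*)} .$$
For $B=ge^{-z}$ this is $z=y-1-\ln y$. For a power-law tail, as $m\to0$ at fixed $y$,
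$$\frac z{\chi_*}\to y^{-1/\gamma}-1+\frac{y-1}\gamma,\qquad q\sim\frac{1+\gamma}{2\gamma}\,\chi_* .$$
These are the fixed points found in [3], with $\zeta=\epsilon/(2+2\gamma)$ in the power-law case. They are here established as limits of the covariance in the disordered model.

## VII. Discussion and conclusion

We have proved the large-$N$ self-consistent equation and its flow at every positive mass and every temperature, with the limits of large $N$ and large $L$ taken in either order. The glass phase enters only through the mean squared displacement $q$. At $T=0$ and $z=0$, Eq. (30) has the form of the variance predicted in [6], and Result 1 proves the central limit theorem stated there.

The derivation also explains why the FRG selects the most distant states. The covariance of the free energy is an integral over $t<1$. For every such $t$ the distance between the two copies is deterministic, and for identical systems it tends as $t\uparrow1$ to the largest distance in the RSB solution.

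Some questions are not settled here. We have not computed the higher cumulants at order $N\Omega$, which vanish on the scale of the Gaussian limit. We obtain neither the $1/N$ corrections nor the single-shock regime of [5]. Finally, the constants depend on $m$, so the limit $m\to0$ is taken after $N\to\infty$, and nothing is claimed about exponents at finite $N$.

## Appendix: Rotation identity and proof of Eq. (15)

Consider $n$ sites and $2N$ components at $T>0$. Give the first $N$ components the matrix $A+\varepsilon S$ and the others $A-\varepsilon S$. Call the full matrix $\mathbb A$, so that $\mathbb A\ge\mu/2$, and let $\mathcal F(\varepsilon)$ be the mean free energy. The interpolation of Section III B gives
$$\mathcal F(0)=2Nf_{2N}(A),\qquad\mathcal F(\varepsilon)\le Nf_N(A+\varepsilon S)+Nf_N(A-\varepsilon S). \tag{A1}$$

View $u$ as an $n\times2N$ matrix and put $R=u^{\mathsf T}Su$. Rotate the anisotropy by an angle $\alpha/2$ in a plane $(i,j)$ with $i\le N<j$. The part of the energy which changes is
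$$\tfrac\varepsilon2\big[(R_{ii}-R_{jj})\cos\alpha+2R_{ij}\sin\alpha\big].$$
The disorder is isotropic, so $\mathcal F$ does not depend on $\alpha$. Its second derivative at $\alpha=0$ gives
$$\mathbb E\langle R_{ii}-R_{jj}\rangle=-2\varepsilon\|R_{ij}\|^2 .$$
Summing over the pairs, and using the Hilbert–Schmidt norm for matrices, we find
$$\mathcal F'(\varepsilon)=\frac1{2N}\sum_{i\le N<j}\mathbb E\langle R_{ii}-R_{jj}\rangle\ge-\frac\varepsilon{2N}\|R\|^2 . \tag{A2}$$

We bound $\|R\|^2$ with the tilt symmetry. Let
$$Q=uu^{\mathsf T}+Suu^{\mathsf T}S,\qquad J(u)=\tfrac14\operatorname{tr}Q^2 .$$
Along a straight line with direction $Y$,
$$\ddot J=\tfrac12\operatorname{tr}\dot Q^2+\operatorname{tr}\big[Q(YY^{\mathsf T}+SYY^{\mathsf T}S)\big]\ge2|u^{\mathsf T}SY|^2\ge\tfrac12|\dot R|^2 . \tag{A3}$$
Thus $J$ is convex. Integrating along the segment from $\tilde u$ to $u$ gives $|\delta R|^2\le2\,\delta u\cdot\delta\nabla J$.

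Now sum the equality in (A3) over the coordinate directions $Y$. The first term contributes at most $8n|u|^2$ and the second exactly $8N|u|^2$. The Hessian of $J$ is therefore positive semidefinite, with trace at most $8(N+n)|u|^2$.

The derivations of (10) and (11) do not require the same matrix for all components. The first gives
$$\|R\|^2\le2[u,\nabla J]=2\,\mathbb E\big\langle\operatorname{tr}(\mathbb A^{-1}\operatorname{Hess}J)\big\rangle\le\frac{32(N+n)}\mu\,\mathbb E\langle|u|^2\rangle .$$
The second, with the displacement itself as test function, gives
$$\frac\mu2\,\mathbb E\langle|u|^2\rangle\le\mathbb E\langle u\cdot\mathbb Au\rangle\le2NnT+2|B'(0)|\operatorname{tr}\mathbb A^{-1}\le CNn .$$

Inserting both bounds in (A2), integrating over $\varepsilon$ and using (A1), we obtain
$$2f_{2N}(A)-f_N(A+\varepsilon S)-f_N(A-\varepsilon S)\le C\varepsilon^2n\Big(1+\frac nN\Big).$$
The constant depends only on $\mu$, $|B'(0)|$ and an upper bound for $T$, so the inequality also holds at $T=0$. The limit $N\to\infty$ gives (15).

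## References

[1] M. Mézard and G. Parisi, J. Phys. I (France) **1**, 809 (1991).

[2] D. S. Fisher, Phys. Rev. Lett. **56**, 1964 (1986); L. Balents and D. S. Fisher, Phys. Rev. B **48**, 5949 (1993).

[3] P. Le Doussal and K. J. Wiese, *Functional renormalization group at large N for disordered elastic systems, and relation to replica symmetry breaking*, arXiv:cond-mat/0305634.

[4] P. Le Doussal, Europhys. Lett. **76**, 457 (2006).

[5] P. Le Doussal, M. Müller and K. J. Wiese, *Cusps and shocks in the renormalized potential of glassy random manifolds*, arXiv:0711.3929.

[6] Y. V. Fyodorov, B. Lacroix-A-Chez-Toine and P. Le Doussal, *Ground state energy fluctuations of pinned elastic manifolds*, arXiv:2511.23060.

[7] G. Ben Arous and P. Kivimae, *The free energy of the elastic manifold*, arXiv:2410.19094.

[8] G. Ben Arous and P. Kivimae, *The Larkin mass and replica symmetry breaking in the elastic manifold*, arXiv:2410.22601.

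[9] G. Ben Arous and P. Kivimae, *Wandering exponents and the free energy of the high-dimensional elastic polymer*, arXiv:2605.05631.

[10] B. Dembin, D. Elboim, D. Hadas and R. Peled, *Minimal surfaces in random environment*, arXiv:2401.06768.

[11] S. Chatterjee, *Chaos, concentration, and multiple valleys*, arXiv:0810.4221.

[12] W.-K. Chen, P. Dey and D. Panchenko, Probab. Theory Relat. Fields **168**, 41 (2017).

[13] W.-K. Chen, H.-W. Hsieh, C.-R. Hwang and Y.-C. Sheu, arXiv:1501.02291; W.-K. Chen and A. Sen, arXiv:1512.08492.

[14] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[15] I. J. Schoenberg, Ann. Math. **39**, 811 (1938).

[16] F. Guerra and F. L. Toninelli, Commun. Math. Phys. **230**, 71 (2002).

[17] S. Chatterjee, Commun. Math. Phys. **337**, 93 (2015).
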